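# A short proof of uniform propagation of chaos, with the optimal rate, for extended ensemble Kalman–Bucy filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Kurtzmann and Tugaut proved that the extended ensemble Kalman–Bucy filter with $N$ particles converges to its mean-field limit uniformly in time, at an unspecified rate $N^{-\beta}$. They conjectured that $\beta=1/2$. We give a short, self-contained proof of their theorem that also proves the conjecture, under weaker hypotheses. We multiply the approximation error by one explicit weight and apply Itô's formula. The same computation gives their exponential stability theorem.

## 1. Setting and results

We write $|\cdot|$ for the Euclidean and Frobenius norms, with $|(u,Q)|^2=|u|^2+|Q|^2$, and we set $\|Z\|_k=(\mathbb E|Z|^k)^{1/k}$. The Wasserstein distance satisfies $\mathbb W_k(\operatorname{Law}Z,\operatorname{Law}Z')\le\|Z-Z'\|_k$. Constants $C$ are non-random. They may depend on the model, the initial laws and the moment exponents, but never on $t$ or $N$.

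### 1.1 The model

The signal $X_t\in\mathbb R^d$ and the observation $Y_t$ satisfy
$$dX=A(X)\,dt+R^{1/2}dW,\qquad dY=BX\,dt+R_2^{1/2}d\widetilde V,\qquad Y_0=0,$$
where $X_0$ and the Brownian motions $W,\widetilde V$ are independent. Let $J$ be the Jacobian of $A$, and let $r=\operatorname{tr}R$. As in [1], assume that for some $\lambda,s>0$ and $\kappa\ge0$,
$$J+J^\top\le-\lambda I,\qquad \|J(y)-J(y')\|_{\rm op}\le\kappa|y-y'|,\qquad B^\top R_2^{-1}B=sI. \tag{1}$$
Assume also that
$$\mathbb E\,e^{a|X_0|}<\infty\quad\text{for all }a>0. \tag{2}$$

Condition (2) is weaker than the tail condition used in [1]. That paper does not list one among its hypotheses, but it relies on the bound $\mathbb E\exp(\delta|X_0-\mathbb EX_0|^2)\le e$ for small $\delta>0$. The bound is stated in [1, §2.3] and taken from [2], where $X_0$ is Gaussian. Some integrability is needed already at time $0$, since a sample covariance is square integrable only if the samples have four moments.

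By (1), $V=s^{-1/2}B^\top R_2^{-1/2}\widetilde V$ is a standard Brownian motion in $\mathbb R^d$, and
$$B^\top R_2^{-1}(dY-Bx\,dt)=s(X-x)\,dt+\sqrt s\,dV.$$
The **extended Kalman–Bucy filter** (EKF), started from deterministic $x_0$ and $P_0\ge0$, is therefore
$$\begin{aligned}
dx&=A(x)\,dt+P\,[s(X-x)\,dt+\sqrt s\,dV],\\
dP&=[J(x)P+PJ(x)^\top+R-sP^2]\,dt.
\end{aligned}\tag{3}$$

Let $\xi^i_0$ have law $\mu$, and let $W^i,V^i$ be standard Brownian motions in $\mathbb R^d$. These are all independent of each other and of $(X_0,W,\widetilde V)$. The **ensemble filter** is
$$d\xi^i=[A(m)+J(m)(\xi^i-m)]\,dt+R^{1/2}dW^i+p\,[s(X-\xi^i)\,dt+\sqrt s\,(dV-dV^i)], \tag{4}$$
where
$$m=\frac1N\sum_{i=1}^N\xi^i,\qquad p=\frac1{N-1}\sum_{i=1}^N(\xi^i-m)(\xi^i-m)^\top .$$
The **mean-field diffusion** $\zeta$ solves (4) for $i=1$, with $(m_t,p_t)$ replaced by the conditional mean and covariance of $\zeta_t$ given $(Y_v)_{v\le t}$. These are required to be continuous in $t$.

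### 1.2 What was known

Put $\lambda_S=\lambda/s$, $\lambda_R=\lambda/r$, $\lambda_K=\lambda/\kappa$, and
$$\lambda_{R,S}=\frac{\lambda_R\sqrt{\lambda_S}}{8e\,(1+2/(\lambda_R\lambda_S))},\qquad \delta_S=\frac{\sqrt{\lambda_S}}2,\qquad \delta_{R,S}=\min(e\lambda_{R,S},\delta_S).$$
Del Moral, Kurtzmann and Tugaut [1] assume
$$\lambda_K\lambda_R>4,\qquad\lambda_S>4,\qquad\lambda_{R,S}>1, \tag{5}$$
and prove the following.

* **Uniform propagation of chaos** [1, Theorem 2.3]. Let $\mu=\operatorname{Law}X_0$, with mean $x_0$ and covariance $P_0$. Suppose that $\delta_{R,S}\ge2$ and $(\operatorname{tr}P_0)^2\le\frac{\lambda_S}{\lambda_R}\big(\frac12+\frac1{\lambda_R\lambda_S}\big)$. Then for some $\beta\in(0,1/2]$ and all large $N$,
$$\sup_t\mathbb W_{\delta_{R,S}}\big(\operatorname{Law}(m_t,p_t),\operatorname{Law}(x_t,P_t)\big)\le CN^{-\beta}.$$
If $\delta_{R,S}\ge4$, then also $\sup_t\mathbb W_2(\operatorname{Law}\xi^1_t,\operatorname{Law}\zeta_t)\le CN^{-\beta}$.

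* **Stability** [1, Theorem 2.2]. If $\delta_S\ge8$, the squared $\mathbb W_{\delta_S/4}$ distance between the laws of two mean-field diffusions decays exponentially. Any rate below $\min(\widehat\lambda,\lambda/4)$ is allowed, for an explicit $\widehat\lambda>0$.

They conjecture that $\beta=1/2$, the rate obtained for linear Gaussian models by Del Moral and Tugaut [3]. Later time-uniform convergence results such as [4, 5] concern linear models, and the nonlinear bounds of [6] are not uniform in time. I know of no other proof of the two theorems above and no proof of the conjecture.

### 1.3 What is new

For a real number $q\ge2$, consider the single condition
$$8\sqrt q\;\frac{\kappa r\sqrt s}{\lambda^{5/2}}\,\Big(1+\frac{4rs}{\lambda^2}\Big)\le1. \tag{H}$$

**Theorem.** *Assume (1), (2) and (H).*

**(a)** *Let $\mu$ have moments of all orders, with mean $x_0$ and covariance $P_0$, and let $\zeta_0=\xi^1_0$. For all $N\ge6q$,*
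$$\sup_{t\ge0}\|(m_t,p_t)-(x_t,P_t)\|_q\le\frac C{\sqrt N}.$$
*Moreover, for each $k$ with $2\le k<q$,*
$$\sup_{t\ge0}\|\xi^1_t-\zeta_t\|_k\le\frac C{\sqrt N}.$$

**(b)** *Let $\zeta,\zeta'$ be mean-field diffusions driven by the same $(Y,W^1,V^1)$. Suppose that $(\zeta_0,\zeta_0')$ is in $L^q$ and is independent of $(X,Y,W^1,V^1)$. Then*
$$\|\zeta_t-\zeta'_t\|_q^2\le Ce^{-\lambda t/2}\qquad\text{for all }t\ge0.$$

**This contains both theorems of [1].** Both assume (5) and $\delta_S\ge2$. These give $\lambda_R\sqrt{\lambda_S}>8e$ and $\sqrt{\lambda_S}\ge4$, so
$$\frac{rs}{\lambda^2}=\frac1{\lambda_R\lambda_S}<\frac1{80},\qquad\frac{\kappa r\sqrt s}{\lambda^{5/2}}=\frac1{\lambda_K\lambda_R\sqrt{\lambda_S}}<\frac1{8\delta_S}.$$
The left side of (H) is thus at most $1.05\sqrt q/\delta_S$. Hence (H) holds for $2\le q\le0.9\,\delta_S^2$, and in particular for $2\le q\le\delta_S$. Take $q=\delta_{R,S}$ in (a) and $q=\delta_S/4$ in (b).

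The theorem gives $\beta=1/2$, removes the restriction on $P_0$, and makes the threshold on $N$ explicit. The first rate in (a) is optimal when $P_0\ne0$, also in Wasserstein distance. Indeed, at $t=0$ that distance is at least $\|m_0-x_0\|_2=(\operatorname{tr}P_0/N)^{1/2}$.

**Why the proof is simpler.** The growth rate of the squared error contains the unbounded random term $s|X_t-x_t|$. In [1] this term is controlled through Laplace transforms of its time integral, using several theorems from [2]. Separate short-time and long-time bounds are then joined at a time of order $\log N$, which loses the rate.

Here we multiply the error by a smooth version of $\exp(s|X_t-x_t|)$. The drift of this weight cancels the unbounded term pointwise. No Laplace estimates for path integrals, exponential martingales or splitting of time are needed. Beyond basic Itô calculus, we use only the Marcinkiewicz–Zygmund inequality, for the initial sample.

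Weighting a distance by a Lyapunov function is a known idea; see Hairer and Mattingly [7] and, for propagation of chaos, Guillin, Le Bris and Monmarché [8]. The equations for means, covariances and errors below come from [1, 3], and (12) is a variant of [1, Lemma 5.3]. We derive all of them here.

## 2. Preliminaries

### Units

Fix $\ell>0$. Replace each state process $Z_t$ by $\ell Z_{t/\lambda}$, and each covariance $P_t$ by $\ell^2P_{t/\lambda}$. The equations keep their form, with $(\lambda,\kappa,r,s)$ replaced by
$$\big(1,\ \kappa/(\lambda\ell),\ \ell^2r/\lambda,\ s/(\lambda\ell^2)\big).$$
Conditions (2) and (H) are unchanged, and so is $\rho=rs/\lambda^2$. In the conclusions, only the constants $C$ change.

Choose $\ell$ so that the new $s$ satisfies $4qs(1+4\rho)^2=1$. Then we may assume from now on that
$$\lambda=1,\qquad4\kappa r\le1,\qquad qs\le\tfrac14,\qquad q\eta\le\tfrac1{48},\quad\text{where }\eta:=s^2r(1+rs). \tag{6}$$
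The inequality $4\kappa r\le 1$ is (H). The last inequality holds because $q\eta=\rho(1+\rho)/(4(1+4\rho)^2)$ and $(1+4\rho)^2-12\rho(1+\rho)=(1-2\rho)^2$.

We use repeatedly that, by (1), for every symmetric $p\ge0$,
$$2\langle y-y',A(y)-A(y')\rangle\le-|y-y'|^2,\qquad2\langle v,(J(y)-sp)v\rangle\le-|v|^2. \tag{7}$$

The Riccati equation in (3) reads $\dot P=(J-\frac s2P)P+P(J-\frac s2P)^\top+R$, so $P_t\ge0$ by variation of constants. Its trace satisfies $\frac d{dt}\operatorname{tr}P\le-\operatorname{tr}P+r$. Hence
$$|P_t|\le\operatorname{tr}P_t\le r+e^{-t}\operatorname{tr}P_0. \tag{8}$$

### An Itô–Gronwall inequality

Let $Z$ be a continuous Itô process in a Euclidean space, with drift $b$ and covariance rate $c$, meaning $d\langle Z^i,Z^j\rangle=c^{ij}dt$. We call $\operatorname{tr}c$ its *variance rate*. For $k\ge2$, put
$$L_kZ=2\langle Z,b\rangle+(k-1)\operatorname{tr}c.$$
If $w$ is a scalar Itô process and $\chi\,dt$ is the vector of covariations of $w$ with $Z$, the product rule gives
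$$L_k(wZ)=w^2L_kZ+|Z|^2L_kw+2k\,w\langle Z,\chi\rangle. \tag{9}$$

**Lemma.** *Suppose that $L_kZ\le(-a+\gamma e^{-t})|Z|^2+f_t$, where $a,\gamma\ge0$ are constants and $f\ge0$ is a process. Then*
$$\|Z_t\|_k^2\le e^\gamma\Big(e^{-at}\|Z_0\|_k^2+\int_0^te^{-a(t-v)}\|f_v\|_{k/2}\,dv\Big).$$

*Proof.* Multiplying $Z_t$ by $\exp\big(\frac12\int_0^t(a-\gamma e^{-v})dv\big)$ reduces the claim to the case $a=\gamma=0$. We may assume that the right side is finite.

By Itô's formula, the drift of $|Z|^k$ is at most $\frac k2|Z|^{k-2}L_kZ\le\frac k2|Z|^{k-2}f$. Let $T$ be the first time that $|Z|\ge n$, and let $h(t)=\mathbb E|Z_{t\wedge T}|^k<\infty$. For any $\delta>0$, localisation and Hölder's inequality give
$$h(t)\le\bar h(t):=\delta+h(0)+\frac k2\int_0^th(v)^{1-2/k}\|f_v\|_{k/2}\,dv.$$
Thus $(\bar h^{2/k})'\le\|f\|_{k/2}$ almost everywhere. Integrate, let $\delta\to0$, and let $n\to\infty$ using Fatou's lemma. ∎

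## 3. The weighted estimate

The following proposition is the core of the proof.

**Proposition.** *Let $(x,P)$ be an EKF. Let $(m,p)$, with $p$ symmetric and $p\ge0$, solve (3) with an added continuous local martingale. Suppose that this martingale is orthogonal to $(W,V)$ and has variance rate $g_t$. Then $\Delta=(m-x,\,p-P)$ satisfies*
$$\|\Delta_t\|_q^2\le Ce^{-t/2}\|\Delta_0\|_{2q}^2+C\sup_{v\ge0}\|g_v\|_q, \tag{10}$$
*where $C$ does not depend on $(m,p)$.*

*Proof.* Write $u=m-x$, $Q=p-P$ and $\varepsilon=X-x$.

**Step 1: the error.** Put $F=J(m)-\frac s2(p+P)$ and $G=J(m)-J(x)$. Apart from the added martingale, subtraction gives
$$\begin{aligned}
du&=[A(m)-A(x)-spu+sQ\varepsilon]\,dt+\sqrt s\,Q\,dV,\\
dQ&=[FQ+QF^\top+GP+PG^\top]\,dt.
\end{aligned}\tag{11}$$
We have $\|G\|_{\rm op}\le\kappa|u|$ and $2\langle Q,FQ+QF^\top\rangle=2\operatorname{tr}((F+F^\top)Q^2)\le-2|Q|^2$. With (7), this yields
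$$L_q\Delta\le-|u|^2-2|Q|^2+(4\kappa|P|+2s|\varepsilon|)\,|u||Q|+qs|Q|^2+qg.$$
By (6), $4\kappa r|u||Q|\le\frac14|u|^2+|Q|^2$ and $qs\le\frac14$. Using (8) and $2|u||Q|\le|\Delta|^2$, we obtain
$$L_q\Delta\le\big(-\tfrac34+s|\varepsilon|+Ce^{-t}\big)|\Delta|^2+qg. \tag{12}$$

**Step 2: the weight.** The process $\varepsilon$ solves
$$d\varepsilon=[A(X)-A(x)-sP\varepsilon]\,dt+R^{1/2}dW-\sqrt s\,P\,dV.$$
By (7), its drift $b$ satisfies $2\langle\varepsilon,b\rangle\le-|\varepsilon|^2$. By (8), its covariance rate $c=R+sP^2$ satisfies $s^2\operatorname{tr}c\le\eta+Ce^{-t}$. Define
$$\phi(y)=\sqrt{\tfrac1{64}+s^2|y|^2},\qquad w_t=\exp\phi(\varepsilon_t)\ge1.$$
Then $\nabla\phi=s^2y/\phi$, $|\nabla\phi|\le s$ and $\nabla^2\phi\le8s^2I$. At the point $\varepsilon$,
$$2\langle\nabla\phi,b\rangle\le-\frac{s^2|\varepsilon|^2}\phi=-\phi+\frac1{64\phi}\le-\phi+\frac18.$$
For each $k\ge2$, Itô's formula therefore gives
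$$\begin{aligned}
L_kw&=w^2\big[2\langle\nabla\phi,b\rangle+\operatorname{tr}(c\,\nabla^2\phi)+k\langle\nabla\phi,c\,\nabla\phi\rangle\big]\\
&\le w^2\big[-\phi+\tfrac18+(8+k)\eta+Ce^{-t}\big].
\end{aligned}\tag{13}$$
In particular $L_{2q}w\le w^2(C-\log w)\le-w^2+C'$, since $w^2(C+1-\log w)$ is bounded above on $[1,\infty)$. By (2), $w_0\in L^{2q}$. The Lemma gives
$$\sup_t\|w_t\|_{2q}\le C. \tag{14}$$

**Step 3: the product.** The only noise shared by $w$ and $\Delta$ is $V$. Their covariation rate is $\chi=(-sw\,QP\nabla\phi,\,0)$, so
$$2q\,w\langle\Delta,\chi\rangle\le2qs^2|P|\,w^2|u||Q|\le(q\eta+Ce^{-t})\,|w\Delta|^2.$$
Insert this bound, (12) and (13) into (9):
$$L_q(w\Delta)\le\Big[-\tfrac34+\big(s|\varepsilon|-\phi(\varepsilon)\big)+\tfrac18+(8+2q)\eta+Ce^{-t}\Big]|w\Delta|^2+qw^2g.$$
Now $s|\varepsilon|\le\phi(\varepsilon)$, and $(8+2q)\eta\le6q\eta\le\frac18$ by (6). Hence
$$L_q(w\Delta)\le\big(-\tfrac12+Ce^{-t}\big)|w\Delta|^2+qw^2g.$$
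Since $w\ge1$, the Lemma gives
$$\|\Delta_t\|_q^2\le Ce^{-t/2}\|w_0\Delta_0\|_q^2+C\sup_v\|w_v^2g_v\|_{q/2}.$$
The Cauchy–Schwarz inequality and (14) now give (10). ∎

## 4. The sample mean and covariance

We check that the ensemble statistics satisfy the hypotheses of the Proposition, with $g$ of order $1/N$. Put
$$y^i=\xi^i-m,\qquad dM^i=R^{1/2}dW^i-\sqrt s\,p\,dV^i,\qquad\bar M=\frac1N\sum_iM^i.$$
The $M^i$ are orthogonal to each other and to $(W,V)$. Each has covariance rate $R+sp^2$ and variance rate $\sigma:=r+s|p|^2$.

Averaging (4) shows that $m$ solves the first equation of (3) with $d\bar M$ added. Subtracting this from (4) gives
$$dy^i=(J(m)-sp)\,y^i\,dt+dM^i-d\bar M. \tag{15}$$
Apply the product rule to $\sum_iy^i(y^i)^\top$. Since $\sum_iy^i=0$ and $M^i-\bar M$ has covariance rate $(1-\frac1N)(R+sp^2)$, we get
$$dp=[J(m)p+pJ(m)^\top+R-sp^2]\,dt+dK,\qquad dK=\frac1{N-1}\sum_i\big(y^i(dM^i)^\top+dM^i(y^i)^\top\big).$$
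So $(m,p)$ solves (3) with the added martingale $(\bar M,K)$.

Let $\tau=\operatorname{tr}p\ge|p|$. Both $K$ and $\operatorname{tr}K$ have variance rate at most
$$\frac{4\sigma}{(N-1)^2}\sum_i|y^i|^2=\frac{4\sigma\tau}{N-1}.$$
Therefore
$$g\le\frac\sigma N+\frac{4\sigma\tau}{N-1}\le\frac CN(1+\tau^3).$$

The drift of $\tau$ is at most $-\tau+r-s|p|^2=2r-\tau-\sigma$. For $N\ge6q$, it follows that
$$L_{3q}\tau\le2\tau(2r-\tau-\sigma)+\frac{4(3q-1)}{N-1}\,\sigma\tau\le2\tau(2r-\tau)\le-\tau^2+4r^2.$$
Also $\|\tau_0\|_{3q}\le2\|\xi_0^1\|_{6q}^2$. The Lemma gives $\sup_t\|\tau_t\|_{3q}\le C$, and hence
$$\sup_t\|g_t\|_q\le C/N. \tag{16}$$

The same equations show that all the processes are defined for all time. The coefficients of (3) and (4) are locally Lipschitz. Up to a possible explosion time, the drift of $|m-X|^2$ is at most $2\sigma$, so the drift of $2\tau+|m-X|^2$ is at most $4r$. This excludes explosion of the ensemble. The same argument applies to $2\operatorname{tr}P+|x-X|^2$ for the EKF.

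It remains to bound $\Delta_0$. For i.i.d. centred $U_i\in L^k$ with $k\ge2$, the Marcinkiewicz–Zygmund inequality gives $\|\sum_{i\le N}U_i\|_k\le C\sqrt N\,\|U_1\|_k$. With $z^i=\xi_0^i-x_0$, we have
$$u_0=\frac1N\sum_iz^i,\qquad Q_0=\frac1{N-1}\Big(\sum_i\big(z^i(z^i)^\top-P_0\big)+P_0-Nu_0u_0^\top\Big).$$
Thus $\|\Delta_0\|_{2q}\le C/\sqrt N$. By (10) and (16),
$$\sup_t\|\Delta_t\|_q\le C/\sqrt N. \tag{17}$$
This is the first assertion of (a).

## 5. Individual particles and stability

### The mean-field diffusion

We claim that $\zeta=x+z$, where $(x,P)$ is the EKF started from the mean and covariance of $\zeta_0$, and
$$dz=(J(x)-sP)\,z\,dt+R^{1/2}dW^1-\sqrt s\,P\,dV^1,\qquad z_0=\zeta_0-x_0. \tag{18}$$

To see this, first let $(x,P)$ be any continuous $Y$-adapted pair with these initial values. Conditionally on $Y$, equation (18) is linear with deterministic coefficients. So $z_t$ has conditional mean zero, and its conditional covariance solves
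$$\dot\Gamma=(J(x)-sP)\Gamma+\Gamma(J(x)-sP)^\top+R+sP^2,\qquad\Gamma_0=P_0.$$
The solution of (4) with coefficients $(x,P)$ and initial value $\zeta_0$ is $\tilde x+z$, where $\tilde x$ is the $Y$-adapted solution of
$$d\tilde x=[A(x)+J(x)(\tilde x-x)]\,dt+P\,[s(X-\tilde x)\,dt+\sqrt s\,dV],\qquad\tilde x_0=x_0.$$
It is a mean-field diffusion exactly when $(\tilde x,\Gamma)=(x,P)$. By uniqueness for these two linear equations, this happens exactly when $(x,P)$ solves (3). This proves the claim.

By (7) and (8), $L_jz\le-|z|^2+C$ for each $j\ge2$. The Lemma, applied conditionally on $Y$, gives
$$\mathbb E\big[|z_t|^j\mid Y\big]\le C\qquad\text{whenever }\zeta_0\in L^j. \tag{19}$$

### One comparison for both parts

In case (a), keep the notation of Section 4 and put $y=y^1$. In case (b), write $\zeta'=m+y$ as above, where $(m,p)$ is now a second EKF, and put $\bar M=0$ and $g=0$.

In both cases the difference to be estimated is $u+D$, where $D=y-z$. By (15) and (18),
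$$dD=[(J(m)-sp)D+(G-sQ)z]\,dt-\sqrt s\,Q\,dV^1-d\bar M.$$
Here $\|G-sQ\|_{\rm op}\le(\kappa+s)|\Delta|$, and the variance rate is at most $2s|Q|^2+2g$. So (7) and Young's inequality give
$$L_kD\le-\tfrac34|D|^2+C\big(|\Delta|^2(1+|z|)^2+g\big).$$
By the Lemma,
$$\|D_t\|_k^2\le e^{-3t/4}\|D_0\|_k^2+C\int_0^te^{-3(t-v)/4}\Big(\big\|(1+|z_v|)\Delta_v\big\|_k^2+\|g_v\|_{k/2}\Big)dv. \tag{20}$$

**End of the proof of (a).** Let $2\le k<q$. Hölder's inequality, (19) and (17) give
$$\|(1+|z_v|)\Delta_v\|_k\le C\|\Delta_v\|_q\le C/\sqrt N.$$
Also $D_0=-u_0$. By (16) and (20), $\sup_t\|D_t\|_k\le C/\sqrt N$. Together with (17), this bounds $\xi^1-\zeta=u+D$ as claimed. ∎

**Proof of (b).** Here $g=0$ and $\Delta_0$ is deterministic, so (10) gives $\|\Delta_t\|_q^2\le Ce^{-t/2}$. Since $\Delta$ is a function of $Y$, (19) gives
$$\|(1+|z_v|)\Delta_v\|_q^2\le C\|\Delta_v\|_q^2\le Ce^{-v/2}.$$
Then (20) with $k=q$ gives $\|D_t\|_q^2\le Ce^{-t/2}$. Hence $\|\zeta'_t-\zeta_t\|_q^2\le Ce^{-t/2}$, which is $Ce^{-\lambda t/2}$ in the original units. ∎

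**Remark.** Our $\zeta$ is the comparison particle used in the proofs of [1]. The verbal definition there can also be read as replacing only $p$ by $P$ in (4), so that the system keeps its own sample mean $m'$. Part (a) holds for that reading too. In that system $\bar M$ has variance rate at most $C/N$ by (8), so
$$L_q(m'-x)\le-|m'-x|^2+C/N.$$
The Lemma gives $\sup_t\|m'_t-x_t\|_q\le C/\sqrt N$. Then (20), with $(m,p)=(m',P)$, shows that its first particle is also within $C/\sqrt N$ of $\zeta_t$ in $L^k$, uniformly in $t$.
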